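\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dfn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}

\title{Cyclic Rokhlin towers for automorphisms on simple $A\T$-algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an infinite dimensional unital simple $A\T$-algebra of real rank zero. Lin and Osaka proved that every automorphism of $K_1(A)$ is induced by an automorphism of $A$ which is trivial on $K_0(A)$ and has the tracial cyclic Rokhlin property. We give a short proof, based on moving the eigenvalues of a single unitary around the circle. It quotes no classification theorem and no earlier result on Rokhlin properties. It also shows that the property is generic among the automorphisms with the given $K$-theory.
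\end{abstract}

\section{Introduction}

Rokhlin towers have been a basic tool for automorphisms of operator algebras since the work of Connes \cite{Con}. They were studied on UHF-algebras by Herman and Ocneanu \cite{HO}, and on simple $A\T$-algebras by Kishimoto \cite{Ks}. The tracial Rokhlin property of Osaka and Phillips \cite{OP} allows a tower to miss a small projection. Its cyclic version, due to Lin and Osaka \cite{LO1}, asks in addition that the top of the tower return to the bottom.

Let $A$ be an infinite dimensional unital simple $A\T$-algebra of real rank zero, and let $h$ be an automorphism of $K_1(A)$. The main theorem of \cite{LO2} (Theorem 3.5 there) provides $\alpha\in\Aut(A)$ with the tracial cyclic Rokhlin property such that $\alpha_{*0}=\id$ and $\alpha_{*1}=h$. That proof builds a model for $A$ from wedges of circles, using the classification of algebras of tracial rank zero. An intertwining, which rests on a stable uniqueness theorem of Gong and Lin, then combines $h$ with an approximately inner automorphism whose cyclic towers come from \cite{Ph2} and \cite{LO1}.

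The shortest other route known to us has three steps. One lifts $(\id,h)$ by Elliott's classification theorem \cite{El}. One then uses $A\cong A\otimes\mathcal Z$ and tensors with a suitable automorphism of the Jiang--Su algebra, to gain the tracial Rokhlin property (\cite{Ph2}, \cite[Lemma 6.2]{LnK}; compare \cite[Remark 3.4]{Ma}). Finally one closes up the towers by \cite[Theorem 3.16]{Lndyn}, which depends on a uniqueness theorem for homomorphisms from $C(X)$. Each step is a substantial theorem.

In this note we obtain cyclic towers directly, without any of these results. The point is to use a central tower $e_0,\dots,e_{n-1}$ for which the maps $a\mapsto ae_i$ \emph{vanish on $K_1$}. If $\beta$ is any automorphism with $\beta_{*0}=\id$, then $a\mapsto\beta(a)\beta(e_i)$ and $a\mapsto\beta(a)e_{i+1}$ have the same $K$-theory, whatever $\beta_{*1}$ may be. By subtraction, so do the two maps on the remainders. Hence an almost central unitary carries $\beta(e_i)$ to $e_{i+1}$ for all $i\in\Z/n\Z$, and Baire's theorem finishes the proof. The uniqueness statement needed here, the towers, and the existence of $\beta$ all come from two lemmas about unitaries. The deepest result we quote is Lin's approximation of unitaries by unitaries with finite spectrum.

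Several ingredients are known in other forms, and what we offer is the short path through them. Lemma \ref{absorb} is the one-circle case of stable uniqueness (compare \cite[Lemma 3.2]{LO2}), proved by the familiar insertion of $v^*\oplus v$. The device in Lemma \ref{normal}, of creating $w^*\oplus w$ in a small corner, appears in \cite[Remark 3.3]{Lngpots}, where a general uniqueness theorem justifies it. Proposition \ref{unique} and Lemma \ref{lift} are versions of Elliott's theorems \cite{El}, and the reindexing in the latter follows \cite[Proposition 1.3.7]{Ph1}. Comparison of almost central projections is a standard step in Rokhlin type theorems \cite{Ks,LO1,Lndyn,Ma}. The use of Baire's theorem follows Phillips \cite{Ph2}.

\section{Preliminaries}

Throughout, $A$ is an infinite dimensional unital simple $A\T$-algebra of real rank zero. We fix the following notation.

\medskip

(1) $T(A)$ is the tracial state space, and $\rho_A:K_0(A)\to \mathrm{Aff}(T(A))$ is the pairing with traces. For a projection $p$ put $|p|=\max_{\tau\in T(A)}\tau(p)$. We write $\Ad u(a)=uau^*$, and $\phi\approx_\ep\psi$ on $\cF$ if $\|\phi(a)-\psi(a)\|<\ep$ for $a\in\cF$.

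\medskip

(2) Taking the images of the circle algebras, write $A=\overline{\bigcup_kA_k}$ with $1\in A_1\subset A_2\subset\cdots$, where each $A_k$ is a finite direct sum of algebras $M_d(C(X))$ with $X\subset\T$ closed. The \emph{standard generators} of $A_k$ are the matrix units $g^r_{ij}$ of its summands and the coordinate functions $z_r$. Thus $\sum_{r,i}g^r_{ii}=1$, and $z_r$ is a unitary of $g^r_{11}Ag^r_{11}$.

\medskip

(3) A \emph{partial unitary} over a unital $C^*$-algebra $B$ is a square matrix $v$ over $B$ such that $v^*v=vv^*$ is a projection, called its support. Its class $[v]\in K_1(B)$ is that of $v+1-v^*v$. For partial unitaries we write $v\sim_\eta w$ if there is a rectangular matrix $s$ over $B$ with
\[
s^*s=v^*v,\qquad ss^*=w^*w,\qquad \|svs^*-w\|\le\eta .
\]
This relation is symmetric, and is preserved by direct sums and by homomorphisms. Errors add along a chain. If $\eta<2$, it implies $[v]=[w]$.

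\medskip

(4) Let $A^\infty=\ell^\infty(A)/c_0(A)$, which contains $A$ as the constant sequences. Automorphisms of $A$ act on $A^\infty$ coordinatewise. A projection over $A^\infty$ lifts to a sequence of projections $p_m$, and a partial unitary with that support lifts to partial unitaries with supports $p_m$. The $K$-classes of the coordinates do not depend on the lift, apart from finitely many. So a homomorphism $\phi:A\to A^\infty$ induces homomorphisms
\[
[\phi]_i:K_i(A)\longrightarrow \prod_m K_i(A)\Big/\bigoplus_m K_i(A),\qquad i=0,1 .
\]
The pair $[\phi]=([\phi]_0,[\phi]_1)$ is additive on homomorphisms with orthogonal ranges.

\medskip

The proof uses the following four standard facts.

\begin{itemize}
\item[(F1)] $A$ has stable rank one. Hence projections over $A$ with the same $K_0$-class are equivalent. For each nonzero corner $B=pM_d(A)p$, the natural map $U(B)/U_0(B)\to K_1(A)$ is an isomorphism \cite{Rf1,Rf2}.

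\item[(F2)] $K_0(A)$ is a simple noncyclic dimension group whose states are given by the traces. Hence $\rho_A(K_0(A))$ is dense in $\mathrm{Aff}(T(A))$, and $x\in K_0(A)$ is positive if $\rho_A(x)$ is strictly positive \cite{Ef,Ro}. With (F1), this shows that $p$ is equivalent to a subprojection of $f$ if $\tau(p)<\tau(f)$ for all $\tau$. It also shows that there are nonzero projections $q$ with $|q|$ arbitrarily small, and that for each projection $f\in A$, $n\ge1$ and $\eta>0$ there is a homomorphism $\gamma:M_n\to fAf$ with $|f-\gamma(1)|<\eta$.

\item[(F3)] Corners of $M_d(A)$ have real rank zero, and nonzero hereditary subalgebras of $A$ contain nonzero projections \cite{BP}. In a unital $C^*$-algebra $B$ of real rank zero, the unitaries with finite spectrum are dense in $U_0(B)$ \cite{Lnfu}. By (F1), a partial unitary $y$ over $A$ with $[y]=0$ is therefore a limit of partial unitaries with finite spectrum and the same support.

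\item[(F4)] If $\theta,\theta'$ are unital endomorphisms of a separable unital $C^*$-algebra, and both composites are approximately unitarily equivalent to the identity, then $\theta$ is approximately unitarily equivalent to an automorphism. This is Elliott's intertwining lemma \cite[Corollary 2.3.4]{Ro}.
\end{itemize}

\begin{Dfn}[\cite{LO1}]\label{Drok}
An automorphism $\alpha$ of $A$ has the \emph{tracial cyclic Rokhlin property} if, given a finite set $\cF\subset A$, $\ep>0$, $n\ge1$ and $a\in A_+\setminus\{0\}$, one can find mutually orthogonal projections $p_i\in A$, $i\in\Z/n\Z$, with
\begin{itemize}
\item[(1)] $\|p_ix-xp_i\|<\ep$ for all $i$ and all $x\in\cF$;
\item[(2)] $\|\alpha(p_i)-p_{i+1}\|<\ep$ for all $i$;
\item[(3)] $1-\sum_ip_i$ equivalent to a projection in $\overline{aAa}$.
\end{itemize}
\end{Dfn}

\begin{Remark}\label{Rtrace}
By (F3), $\overline{aAa}$ contains a nonzero projection $f$. Since $A$ is simple, $\min_\tau\tau(f)>0$. So by (F2) it suffices to verify the definition with (3) replaced by
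\begin{itemize}
\item[(3$'$)] $|1-\sum_ip_i|<\ep$.
\end{itemize}
Infinite dimensionality is a tacit assumption in \cite{LO2}. It is needed, since no automorphism of $M_d$, $d\ge2$, satisfies Definition \ref{Drok}.
\end{Remark}

\section{Automorphisms with cyclic towers}

This section leads up to Theorem \ref{MT}. We begin with the two lemmas on unitaries. For an integer $N\ge2$ and a projection $q$, put $\lambda=e^{2\pi i/N}$ and
\[
\Omega_q=\bigoplus_{j=0}^{N-1}\lambda^j(q\oplus q),\qquad
\Omega'_q=\bigoplus_{j=1}^{N-1}\lambda^j(q\oplus q).
\]

\begin{Lem}\label{absorb}
Let $q\in A$ be a projection, and let $v,w$ be unitaries of $qAq$ with $[v]=[w]$ in $K_1(A)$. Then
\[
\text{\rm(a)}\quad v^*\oplus w\oplus\Omega'_q\sim_{7/N}\Omega_q,
\qquad\qquad
\text{\rm(b)}\quad v\oplus\Omega_q\sim_{14/N}w\oplus\Omega_q .
\]
\end{Lem}

\begin{proof}
By (F3), $v^*\oplus w$ is within $(7-2\pi)/N$ of a unitary of $M_2(qAq)$ with finite spectrum. Treating its spectral projections one at a time reduces (a) to a statement about scalars: for $t\in\T$, the list $(t,\lambda,\dots,\lambda^{N-1})$ can be reordered to lie entrywise within $2\pi/N$ of $(1,\lambda,\dots,\lambda^{N-1})$. If $t$ is on the arc from $\lambda^j$ to $\lambda^{j+1}$, where $0\le j<N$, the order
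\[
(\lambda,\dots,\lambda^j,\,t,\,\lambda^{j+1},\dots,\lambda^{N-1})
\]
does this. For (b), apply (a) to the pairs $(v,w)$ and $(v,v)$:
\[
v\oplus\Omega_q\sim_{7/N}v\oplus v^*\oplus w\oplus\Omega'_q
\sim_0 w\oplus(v^*\oplus v\oplus\Omega'_q)\sim_{7/N}w\oplus\Omega_q .\qedhere
\]
\end{proof}

\begin{Lem}\label{normal}
Let $z\in A$ be a partial unitary, $N\ge2$ and $\eta>0$. There are a projection $q\in A$ with $|q|<\eta$, a unitary $w$ of $qAq$, and a partial unitary $y$ over $A$ with finite spectrum, such that
\[
z\sim_{8/N}w\oplus\Omega_q\oplus y .
\]
\end{Lem}

\begin{proof}
If $[z]=0$, take $q=0$ and use (F3). Otherwise, with $g=z^*z$, the spectrum of $z$ in $gAg$ is all of $\T$. Let $\delta>0$ be small. Choose nonzero functions $b_0,\dots,b_{N-1}\in C(\T)_+$ with disjoint supports, with $b_j$ supported within $\delta$ of $\lambda^j$. Each algebra $\overline{b_j(z)Ab_j(z)}$ contains a nonzero projection. So by (F2) there is a projection $q\neq0$ with $|q|<\eta$ such that each of these algebras contains a projection $p_j$ equivalent to $q\oplus q\oplus q\oplus q$.

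The $p_j$ are mutually orthogonal, and both $zp_j$ and $p_jz$ are within $\delta$ of $\lambda^jp_j$. Put $p=\sum_jp_j$. Then $z$ is within $2N\delta$ of $(g-p)z(g-p)+\sum_j\lambda^jp_j$. If $\delta$ is small enough in terms of $N$, the unitary part $z_0$ of $(g-p)z(g-p)$ in the corner $(g-p)A(g-p)$ therefore satisfies
\[
z\sim_{1/(2N)}z_0\oplus\Omega_q\oplus\Omega_q .
\]
By (F1), choose a unitary $w$ of $qAq$ with $[w]=[z_0]$. Apply Lemma \ref{absorb}(a) to one copy of $\Omega_q$, with the pair $(w,w)$:
\[
z_0\oplus\Omega_q\oplus\Omega_q\sim_{7/N}
w\oplus\Omega_q\oplus(z_0\oplus w^*\oplus\Omega'_q).
\]
The term in parentheses has $K_1$-class zero. By (F3) it is within $1/(2N)$ of a partial unitary $y$ with finite spectrum and the same support.
\end{proof}

\begin{Prop}\label{unique}
Let $\phi,\psi:A\to A^\infty$ be homomorphisms, not necessarily unital, with $[\phi]=[\psi]$. For every finite set $\cF\subset A$ and $\ep>0$ there is $s\in A^\infty$ with
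\[
s^*s=\phi(1),\qquad ss^*=\psi(1),\qquad s\phi(\cdot)s^*\approx_\ep\psi\ \text{ on }\cF .
\]
\end{Prop}

\begin{proof}
We first show that $\phi(z)\sim_{30/N}\psi(z)$ for every partial unitary $z\in A$ and every $N\ge2$. Take $q,w,y$ from Lemma \ref{normal}. By (F1), applied in each coordinate, $\phi(f)$ is equivalent to $\psi(f)$ for every projection $f$ over $A$. Using this for the spectral projections of $y$ gives $\phi(y)\sim_0\psi(y)$. Using it for $q$ gives $t\in A^\infty$ with $t^*t=\phi(q)$ and $tt^*=\psi(q)$.

Lift $t\phi(w)t^*$ and $\psi(w)$ to sequences of unitaries in the same corners $q_mAq_m$. Since $[\phi]_1=[\psi]_1$, their $K_1$-classes agree for all large $m$. Lemma \ref{absorb}(b), applied in each of these coordinates, gives
\[
\phi(w)\oplus\Omega_{\phi(q)}\sim_{14/N}\psi(w)\oplus\Omega_{\psi(q)} .
\]
The claim follows, as $8+14+8=30$.

We may assume that $\cF$ consists of $*$-polynomials in the standard generators of some $A_k$. Let $s_r$ implement $\phi(z_r)\sim_{30/N}\psi(z_r)$, and put
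\[
s=\sum_{r,i}\psi(g^r_{i1})\,s_r\,\phi(g^r_{1i}).
\]
Then $s^*s=\phi(1)$, $ss^*=\psi(1)$ and $s\phi(g^r_{ij})s^*=\psi(g^r_{ij})$, while $s\phi(z_r)s^*$ is within $30/N$ of $\psi(z_r)$. It remains to take $N$ large.
\end{proof}

The next lemma is a case of Elliott's theorem \cite{El}. We include its proof because it follows quickly from Proposition \ref{unique}.

\begin{Lem}\label{lift}
For each automorphism $h$ of $K_1(A)$ there is $\beta\in\Aut(A)$ with $\beta_{*0}=\id$ and $\beta_{*1}=h$.
\end{Lem}

\begin{proof}
Put $\kappa=(\id,h)$, and define unital homomorphisms $\theta_k:A_k\to A$ as follows. On a summand $M_d(C(\T))$, fix the matrix units and send $z_r$ to a unitary of $g^r_{11}Ag^r_{11}$ with class $h[z_r]$, using (F1). On the other summands, whose $K_1$-groups vanish, take the inclusion. Then $(\theta_k)_*=\kappa\circ(\iota_k)_*$, where $\iota_k:A_k\to A$ is the inclusion.

For any sequence $k(m)\to\infty$, the map $a\mapsto(\theta_{k(m)}(a))_m$ on $\bigcup_kA_k$ extends to a unital homomorphism $A\to A^\infty$. Its invariant is $x\mapsto(\kappa x,\kappa x,\dots)$, regardless of the sequence. Consequently, given a finite set $\cF\subset\bigcup_kA_k$ and $\ep>0$, for all sufficiently large $k,l$ there is a unitary $u\in A$ with $\Ad u\circ\theta_l\approx_\ep\theta_k$ on $\cF$. Indeed, counterexamples $k(m),l(m)\ge m$ would give two homomorphisms contradicting Proposition \ref{unique}.

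Take increasing finite sets $\cF_j\subset\bigcup_kA_k$ with dense union. We can now choose $k_1<k_2<\cdots$ and unitaries $u_j$ with
\[
\Ad u_{j+1}\circ\theta_{k_{j+1}}\approx_{2^{-j}}\Ad u_j\circ\theta_{k_j}\quad\text{on }\cF_j .
\]
These maps converge pointwise on $\bigcup_kA_k$, and the limit extends to a unital endomorphism $\theta$ of $A$ with $\theta_*=\kappa$. In the same way we obtain $\theta'$ with $\theta'_*=\kappa^{-1}$. By Proposition \ref{unique}, both composites are approximately unitarily equivalent to $\id_A$. Now apply (F4).
\end{proof}

\begin{Lem}\label{tower}
Let $n\ge1$. For each $m\ge1$ there are mutually orthogonal projections $e_{i,m}\in A$, $i\in\Z/n\Z$, with $|1-\sum_ie_{i,m}|<1/m$, such that
\begin{itemize}
\item[\rm(1)] the projections $e_i=(e_{i,m})_m\in A^\infty$ commute with $A$;
\item[\rm(2)] the homomorphisms $\mu_i:A\to A^\infty$, $\mu_i(a)=ae_i$, satisfy $[\mu_i]=[\mu_j]$ and $[\mu_i]_1=0$ for all $i,j$.
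\end{itemize}
\end{Lem}

\begin{proof}
Fix $k$, $N$ and $\eta$, and consider the standard generators of $A_k$. By Lemma \ref{normal}, $z_r$ is within $8/N$ of a unitary $w_r+x_r$ of $g^r_{11}Ag^r_{11}$, where $w_r$ and $x_r$ have orthogonal supports, $|w_r^*w_r|<\eta$, and $x_r$ has finite spectrum. Apply (F2) to each spectral projection of $x_r$ in the corner given by $x_r^*x_r$, and add the resulting maps. This gives a homomorphism $\gamma_r$ from $M_n$ into that corner whose range commutes with $x_r$, and such that $|g^r_{11}-\gamma_r(1)|<2\eta$. Put
\[
\gamma(b)=\sum_{r,i}g^r_{i1}\gamma_r(b)g^r_{1i},\qquad
C=C^*\big(g^r_{ij},\ w_r+x_r : r,i,j\big).
\]
Then $\gamma(M_n)$ commutes with $C$. The algebra $\gamma(1)C$ is finite dimensional, since $\gamma(1)w_r=0$ and $x_r$ has finite spectrum.

Taking $k$ large, then $N$ large and $\eta$ small, we obtain a sequence of such pairs $(C_m,\gamma_m)$ with $|1-\gamma_m(1)|<1/m$ and $\operatorname{dist}(a,C_m)\to0$ for all $a\in A$. The $\gamma_m$ define a homomorphism $M_n\to A^\infty\cap A'$. Let the $e_{i,m}$ be the images under $\gamma_m$ of the diagonal matrix units. Then (1) holds, and the off-diagonal matrix units conjugate the $\mu_i$ to one another, so $[\mu_i]=[\mu_j]$.

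Finally, each class in $K_1(A)$ is represented by a unitary $v\in A$, and $v$ is a limit of unitaries $v_m\in C_m$. The partial unitaries $v_me_{i,m}$ lift $\mu_i(v)$ and have finite spectrum. Hence $[\mu_i]_1=0$.
\end{proof}

\begin{thm}\label{MT}
Let $A$ be an infinite dimensional unital simple $A\T$-algebra of real rank zero, and let $h$ be an automorphism of $K_1(A)$. Then there is $\alpha\in\Aut(A)$ with the tracial cyclic Rokhlin property such that $\alpha_{*0}=\id_{K_0(A)}$ and $\alpha_{*1}=h$. In fact, such automorphisms contain a dense $G_\delta$ subset of
\[
\cA_h=\{\alpha\in\Aut(A):\alpha_{*0}=\id,\ \alpha_{*1}=h\}
\]
in the topology of pointwise norm convergence.
\end{thm}

\begin{proof}
The set $\cA_h$ is closed in the Polish group $\Aut(A)$, and it is nonempty by Lemma \ref{lift}. Let $W(\cF,\ep,n)$ consist of those $\alpha\in\cA_h$ for which there are mutually orthogonal projections $p_i$, $i\in\Z/n\Z$, satisfying (1) and (2) of Definition \ref{Drok} and (3$'$) of Remark \ref{Rtrace}. This set is open in $\cA_h$. If $\cF_k$ are increasing finite sets with dense union, every element of $\bigcap_{k,n}W(\cF_k,1/k,n)$ has the tracial cyclic Rokhlin property. By Baire's theorem, it suffices to prove that $W(\cF,\ep,n)$ is dense.

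Let $\beta\in\cA_h$, let $\cG\subset A$ be finite, and let $\delta>0$. Take $e_i$ and $\mu_i$ from Lemma \ref{tower}. Add an index $\infty$, with $\infty+1=\infty$, and put $e_\infty=1-\sum_{i\in\Z/n\Z}e_i$. For every index $i$, define homomorphisms $\phi_i,\psi_i:A\to A^\infty$ by
\[
\phi_i(a)=\beta(a)\beta(e_i),\qquad \psi_i(a)=\beta(a)e_{i+1}.
\]

We claim that $[\phi_i]=[\psi_i]$. For $i\ne\infty$ we have $\phi_i=\beta\circ\mu_i$ and $\psi_i=\mu_{i+1}\circ\beta$. Since $\beta_{*0}=\id$, Lemma \ref{tower}(2) gives
\[
[\phi_i]_0=[\mu_i]_0=[\mu_{i+1}]_0=[\psi_i]_0,\qquad [\phi_i]_1=0=[\psi_i]_1 .
\]
The case $i=\infty$ follows by subtraction, because $\sum_i\phi_i=\beta=\sum_i\psi_i$, where both sums are orthogonal and run over all indices.

Proposition \ref{unique} now gives $s_i\in A^\infty$ with $s_i^*s_i=\beta(e_i)$, $s_is_i^*=e_{i+1}$, and $s_i\phi_i(\cdot)s_i^*\approx_\delta\psi_i$ on $\cG$. Their sum $u=\sum_is_i$, over all indices, is a unitary, and
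\[
u\beta(e_i)u^*=e_{i+1},\qquad
\|u\beta(a)u^*-\beta(a)\|=\max_i\|s_i\phi_i(a)s_i^*-\psi_i(a)\|<\delta
\]
for $a\in\cG$. Lift $u$ to a sequence of unitaries $u_m\in A$. For large $m$, the automorphism $\Ad u_m\circ\beta$ is within $\delta$ of $\beta$ on $\cG$. It belongs to $W(\cF,\ep,n)$, with $p_i=e_{i,m}$.
\end{proof}

\begin{Remark}
The proof places no restriction on $T(A)$ or on $K_1(A)$. In particular, the case $K_1(A)=0$ needs no separate treatment. The consequences for $A\rtimes_\alpha\Z$ drawn in \cite[Corollary 3.6]{LO2} rest on further theorems about crossed products, which we have neither used nor reproved.
\end{Remark}

\end{document}
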